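\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\renewcommand{\SS}{\mathbb S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\hU}{\widehat{\mathcal U}}
\newcommand{\tW}{\widetilde W}
\newcommand{\bF}{\mathbf F}
\newcommand{\bG}{\mathbf G}
\newcommand{\eps}{\varepsilon}
\newcommand{\nul}{\operatorname{nul}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Holomorphic functions on the space of codimension-2 submanifolds and the vanishing of its K\"ahler quantization}
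\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The space of codimension-2 submanifolds of a Riemannian manifold carries the Marsden--Weinstein symplectic form and Brylinski's compatible complex structure. Geometric quantization takes the holomorphic sections of a prequantum line bundle over this space as the quantum states of a vortex filament. We determine these sections for every real-analytic metric in dimension at least three, on every component whose members have trivial normal bundle. This covers all links in three-manifolds and all exact submanifolds. The only holomorphic section is zero, and every holomorphic function is constant. The obstruction is global: for knots in $\RR^3$, holomorphic sections are plentiful on an open dense set.
\end{abstract}

\tableofcontents

\section{Introduction}

Closed oriented submanifolds of codimension 2 in a manifold $M$ are the singular vortices of an ideal fluid: points in dimension two, filaments in dimension three, and membranes beyond. A volume form on $M$ turns each connected component $\cO$ of their shape space into a phase space, with the \emph{Marsden--Weinstein} (MW) symplectic form $\omega$ \cite{MW}. The problem of quantizing this phase space is a central motivation of Brylinski's book \cite{Bry}.

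Geometric quantization has two steps. The first is to find a line bundle with curvature proportional to $\omega$, and it is well understood. Such bundles were constructed by Brylinski for knots and by Haller and Vizman in all dimensions \cite{Bry,HV}. Chern and Ishida \cite{CI} gave a concrete model, in which a submanifold is the zero set of a complex function and the connection measures swept volume; see also \cite{KM}.

The second step is to select the states by a polarization. A Riemannian metric provides a natural one. Rotating normal vectors by a right angle defines a complex structure $J$ on $\cO$, which is compatible with $\omega$ and formally integrable \cite{Bry,LeB93}.

\begin{definition}\label{def:hol}
A \emph{line bundle of level} $k\in\RR$ is a complex line bundle $L\to\cO$ with a connection $\nabla$ of curvature $-ik\omega$. A smooth section $\Psi$ of $L$ is \emph{holomorphic} if $\nabla_{Jv}\Psi=i\nabla_v\Psi$ for all $v\in T\cO$.
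\end{definition}

The prequantum bundles are those of level $k\neq0$, and their holomorphic sections are the states of the \emph{K\"ahler quantization} of $\cO$. Holomorphic functions are the case of the trivial bundle. For point vortices, $\cO$ is a configuration space of points on a Riemann surface and there are many states. What are the states of a vortex filament? Are there any?

This question is left open by the construction in \cite{Bry}. Saemann and Szabo \cite{SS} base their quantization of $\SS^3$ on these sections, and describing all of them is the first open problem they list. Saemann \cite[\S5.5]{Sae} points out the difficulty of constructing them even for $\RR^3$.

The known results do not decide the matter. Goldin, Menikoff and Sharp \cite{GMS} argued that filaments admit no polarization invariant under volume-preserving diffeomorphisms, but $J$ is not invariant. Lempert \cite{Lem93} proved that the space of knots has no holomorphic charts, although it is integrable in a weaker sense when the metric is real-analytic. On loop spaces of rationally connected projective manifolds, holomorphic functions are locally constant \cite{Lem04,LS}, and on the loop space of the Riemann sphere the invariant line bundles have finite-dimensional spaces of sections \cite{Zha}. Those spaces contain many rational curves. By contrast, the space of knots in $\RR^3$ contains no compact holomorphic curve, since $\omega$ is exact. More generally, D\'eev and Rogov \cite{DR} recently showed that compact holomorphic families of knots in any three-manifold have dimension at most two.

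\subsection{Main Results}

Let $M$ be an oriented real-analytic Riemannian manifold of dimension $m\geq3$. It need not be compact or complete. Let $\cO$ be a connected component of the space of smooth closed oriented codimension-2 submanifolds of $M$, and assume that its members have trivial normal bundle. This assumption is automatic when $m=3$. It is also automatic for the exact submanifolds studied in \cite{CI}, that is, for boundaries of oriented hypersurfaces.

\begin{theorem}\label{thm:main}
Every holomorphic section $\Psi$ of a line bundle of any level $k$ over $\cO$ is parallel: $\nabla\Psi=0$.
\end{theorem}

A parallel section is annihilated by the curvature, and $\omega$ vanishes nowhere. This gives the answer to the question above.

\begin{corollary}\label{cor:main}
\begin{enumerate}
\item[(i)] A line bundle of level $k\neq0$ over $\cO$ has no nonzero holomorphic section. Thus the K\"ahler quantization of $\cO$ is the zero space.
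\item[(ii)] Every holomorphic function on $\cO$ is constant.
\end{enumerate}
\end{corollary}

No growth or square-integrability condition is imposed. The result applies to every knot and link type in $\RR^3$, in $\SS^3$ and in any hyperbolic manifold. It applies to the line bundles associated with the volume bundle of \cite{CI}, for all characters of its structure group. By density of embedded knots it also holds on Brylinski's space of singular knots. In particular, the space asked for in \cite{SS} is zero, so the twistor expressions proposed there cannot be nonzero global sections in the sense of Definition~\ref{def:hol}. To our knowledge, neither part of Corollary~\ref{cor:main} was known even for knots in $\RR^3$.

The vanishing is not caused by a lack of local solutions.

\begin{proposition}[Proposition~\ref{prop:sharp}]
On the open dense set of knots in $\RR^3$ that never point straight down, the standard line bundle of each level has an infinite-dimensional space of holomorphic sections.
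\end{proposition}

The proof of Theorem~\ref{thm:main} runs as follows. We insert a small kink into a submanifold $\gamma$ and rotate it about $\gamma$. The resulting circle in $\cO$ bounds a holomorphic disc of null hypersurfaces in the complexification of $M$, with $\gamma$ at its center. The mean value property then expresses an average of $\nabla\Psi$ over the circle in terms of $\nabla\Psi$ at $\gamma$. We enlarge the kink until its tangent turns backwards. The average stays analytic, but the expression for it develops a pole. The residue is a value of $\nabla\Psi$, which must therefore vanish.

The use of complex null geodesics comes from LeBrun's twistor theory \cite{LeB83,LeB84}, which also underlies \cite{Lem93}. Lemma~\ref{lem:lewy} adapts Lewy's extension argument \cite{Lew}. The Liouville theorems of \cite{Lem04,LS} are the model for the conclusion. We use none of these results in the proof.

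Analyticity of the metric is essential to our method. It holds for all Einstein metrics and all homogeneous metrics. We do not treat metrics that are merely smooth, or other polarizations.

\section{Preliminary}

\subsection{Marsden--Weinstein Structure}

Let $\mu$ be the Riemannian volume form. The space $\cO$ is a Fr\'echet manifold with $T_\gamma\cO=C^\infty(N\gamma)$, and
\[
\omega_\gamma(v_1,v_2)=\int_\gamma\iota_{v_2}\iota_{v_1}\mu .
\]
Any normalizing constant is absorbed in the level $k$. If $\mu=d\beta$ on an open set, then on the submanifolds contained in that set
\[
\eta_\gamma(v)=\int_\gamma\iota_v\beta\qquad\text{satisfies}\qquad d\eta=\omega
\]
\cite[\S2.2]{CI}. Hence $\nabla+ik\eta$ is flat there. Over any simply connected family of such submanifolds, $L$ has a frame in which
\begin{equation}\label{eq:frame}
\nabla=d-ik\eta .
\end{equation}
We use this frame to regard sections as functions.

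By Grauert's embedding theorem \cite{Gra}, compact analytic manifolds embed analytically in Euclidean space, and smooth maps from them to analytic manifolds can be approximated by analytic maps in the $C^\infty$ topology. In particular, analytic submanifolds are dense in $\cO$, and they have analytic orthonormal normal frames.

\subsection{Null Geodesics and Fermi Coordinates}

Let $M_\CC$ be a small complexification of $M$. The metric extends to a holomorphic bilinear form $\langle\cdot,\cdot\rangle$. A covector $\nu$ is \emph{null} if $\langle\nu,\nu\rangle=0$, and $\nu^\sharp$ denotes the dual vector.

Let $\Gamma$ be a map into $M_\CC$ and $\nu$ a null covector field along it. Put
\[
\Phi(x,r)=\exp_{\Gamma(x)}(r\nu^\sharp),\qquad r\in\CC,
\]
and extend $\nu$ along these geodesics as the covector dual to $\partial_r\Phi$. Then
\begin{equation}\label{eq:gauss}
\nu\circ d\Phi=\nu\circ d\Gamma .
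\end{equation}
Indeed, $\langle\partial_r\Phi,\partial_r\Phi\rangle=0$, and so $\partial_r\langle\partial_r\Phi,\partial_x\Phi\rangle=\frac12\partial_x\langle\partial_r\Phi,\partial_r\Phi\rangle=0$.

Let $\gamma\in\cO$ be analytic, with complexification $\gamma_\CC$ and analytic orthonormal normal frame $n_1,\ n_2=Jn_1$. The \emph{Fermi coordinates} $(y,W,\tW)$, with $y\in\gamma_\CC$, describe the point
\[
\exp_y\Big(\tfrac12W(n_1-in_2)+\tfrac12\tW(n_1+in_2)\Big).
\]
The points of $M$ are those with $y\in\gamma$ and $\tW=\overline W$. Along $\gamma_\CC$ the metric is that of $\gamma_\CC$ plus $dW\,d\tW$, and $dW$ is complex linear on $N\gamma$.

The hypersurface $S=\{\tW=0\}$ is ruled by null geodesics orthogonal to $\gamma_\CC$. By \eqref{eq:gauss}, the null covector $\nu_S=\langle\partial_W,\cdot\rangle$ annihilates $TS$. For a covector $\alpha$ of $M_\CC$ at a point of $S$, define
\begin{equation}\label{eq:nul}
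\nul(\alpha)=\alpha(\partial_W)\,\alpha-\tfrac12\langle\alpha,\alpha\rangle\,\nu_S .
\end{equation}
This covector is null, and it agrees with $\alpha(\partial_W)\,\alpha$ on $TS$. If $\alpha(\partial_W)\ne0$, it is the only null covector with this restriction.

\subsection{Periods}

\begin{lemma}\label{lem:period}
Let $\mathcal X\to P$ be a holomorphic submersion with fibers of dimension $n$, and let $\Xi$ be a holomorphic fiberwise $n$-form. Let $B_p$ be a smooth family of compact $n$-chains in the fibers, whose boundaries lie in complex hypersurfaces of $\mathcal X$ that submerse onto $P$. Then $\int_{B_p}\Xi$ is holomorphic in $p$.
\end{lemma}

\begin{proof}
Extend $\Xi$ to a smooth $(n,0)$-form on $\mathcal X$. The derivative of the integral in a direction $\dot p$ is $\int_{B_p}\iota_Vd\Xi+\int_{\partial B_p}\iota_V\Xi$, where the variation field $V$ projects to $\dot p$. Both $d\Xi$ and the restriction of $\Xi$ to the hypersurfaces lie in the ideal generated by the holomorphic differentials $dp_j$. So both terms are complex linear in $\dot p$.
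\end{proof}

\section{Null Families of Codimension-2 Submanifolds}\label{sec:null}

In this section we construct holomorphic maps into $\cO$, and holomorphic functions on their domains from a holomorphic section $\Psi$. We will only need submanifolds in a tubular neighborhood of a fixed analytic one. There $\mu$ has an analytic primitive $\beta$, given by the radial homotopy formula. So we assume that $\mu=d\beta$ with $\beta$ holomorphic on $M_\CC$.

\subsection{Real Slices}

\begin{definition}
A \emph{null family} over a complex manifold $P$ consists of a holomorphic submersion $\cU\to P$ with fibers $\cU_p$ of dimension $m-2$, a holomorphic map $\Gamma\colon\cU\to M_\CC$, and a nowhere zero holomorphic null covector field $\nu$ along $\Gamma$, such that $\nu\circ d\Gamma=0$ on each fiber.

Let $\hU\subset\cU\times\CC$ be the open set of pairs $(x,r)$ for which the geodesic $\Phi(x,\cdot)$ is defined along $[0,r]$. A \emph{real slice} at $p$ is a closed real $(m-2)$-dimensional submanifold $Y_p\subset\hU_p$ that $\Phi$ embeds in $M$. We write $\gamma_p=\Phi(Y_p)$.
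\end{definition}

We do not require $\Gamma$ to be an immersion on the fibers. By \eqref{eq:gauss}, $\nu$ annihilates $d\Phi(T\hU_p)$, and hence $T\gamma_p$. The real and imaginary parts of a nonzero null covector on $M$ are orthogonal and of equal length. So $\nu\colon N\gamma_p\to\CC$ is a conformal isomorphism. We orient $\gamma_p$ and $Y_p$ so that it is complex linear.

\begin{lemma}\label{lem:slice}
Along a real slice, $\Phi|_{\hU_p}$ is an immersion transverse to $M$. The slice is analytic, and it extends uniquely to a smooth family of real slices for nearby $p$. The map $p\mapsto\gamma_p$ is holomorphic with respect to $J$.
\end{lemma}

\begin{proof}
The space $d\Phi(T\hU_p)$ lies in $\ker\nu$. It contains $T\gamma_p\otimes\CC$ and the normal vector $\nu^\sharp$, which together span $\ker\nu$. Since $\dim\hU_p=m-1$, the map is an immersion. It is transverse to $M$ because $\nu\colon TM\to\CC$ is onto. Thus, near $Y_p$, the preimage of $M$ in $\hU_p$ is an analytic manifold of dimension $m-2$, equal to $Y_p$. It persists by the implicit function theorem.

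Let $V$ be a variation field of $Y_p$ over $\dot p$. By \eqref{eq:gauss}, $\nu(\dot\gamma)=\nu(d\Gamma(V))$. The right side depends only on $\dot p$, and is complex linear in it.
\end{proof}

\begin{remark}[Relation to implicit representations]
Suppose a complex function $\psi_p$ represents $\gamma_p$ as in \cite{CI}, depends holomorphically on $p$, and has null differential along its zero set. Then $p\mapsto\gamma_p$ is holomorphic, because $d\psi_p(\dot\gamma)=-\dot\psi_p$. For analytic $\psi_p$, the complex zero set is a null hypersurface, and a null family is a parametrization of such hypersurfaces.
\end{remark}

\subsection{Holomorphic Functions on a Null Family}

Let $Y_p$ be a smooth family of real slices over a simply connected $P$, with $\gamma_p\in\cO$. Let $Y_p^0\subset\cU_p$ be the cycle obtained from $Y_p$ by setting $r=0$. Let $C_p$ be the chain swept out by the segments from $(x,0)$ to $(x,r)\in Y_p$, oriented so that $\partial C_p=Y_p-Y^0_p$. We omit $\Phi^*$ when integrating over these chains.

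Define a holomorphic fiberwise $(m-1)$-form on $\hU$ by $\Omega=\Phi^*(\iota_X\mu)$, where $X$ is any vector with $\nu(X)=1$. It does not depend on $X$, because $d\Phi(T\hU_p)\subset\ker\nu$. For any tangent vector $V$ of $\hU$, the form $\iota_V\Phi^*\mu$ restricts on the fibers to $\nu(d\Phi(V))\,\Omega$.

Let $h$ be a holomorphic function on $\cU$ near the cycles $Y_p^0$, extended to be constant in $r$. It determines a tangent vector $v_h\in T_{\gamma_p}\cO$ by $\nu(v_h)=h$. In the frame \eqref{eq:frame}, put
\begin{equation}\label{eq:FG}
E=\exp\Big(-ik\int_{C_p}\beta\Big),\qquad
\bF=E\,\Psi(\gamma_p),\qquad
\bG_h=E\Big(\nabla_{v_h}\Psi-ik\,\Psi\int_{C_p}h\,\Omega\Big).
\end{equation}
When $k=0$ these are simply $\Psi$ and its derivative along $v_h$.

\begin{proposition}\label{prop:holo}
If $\Psi$ is holomorphic, then $\bF$ and $\bG_h$ are holomorphic functions of $p$.
\end{proposition}

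\begin{proof}
Let $V$ be the variation field of $C_p$ over $\dot p$. The derivative of $\int_{C_p}\beta$ is $\int_{C_p}\iota_V\mu+\eta(\dot\gamma)-\int_{Y_p^0}\iota_V\beta$. By \eqref{eq:frame} and \eqref{eq:gauss},
\begin{equation}\label{eq:dF}
d\bF(\dot p)=E\Big(\nabla_{\dot\gamma}\Psi-ik\,\Psi\int_{C_p}\nu(d\Gamma(V))\,\Omega\Big)+ik\,\bF\int_{Y_p^0}\iota_V\Gamma^*\beta .
\end{equation}
The first two terms are complex linear in $\dot p$ by Lemma~\ref{lem:slice} and its proof. So is the last, since $\Gamma^*\beta$ is a holomorphic $(m-1)$-form and $\dim\cU_p=m-2$. Hence $\bF$ is holomorphic.

Suppose next that $\cU$ is a product, and that $h=\nu(\partial_t\Gamma)$ for one of the coordinates $t$ of $P$. Then $\partial_t\gamma_p=v_h$, and \eqref{eq:dF} gives
\[
\bG_h=\partial_t\bF-ik\,\bF\int_{Y_p^0}\iota_{\partial_t}\Gamma^*\beta .
\]
This is holomorphic by Lemma~\ref{lem:period}.

We reduce the general case to this one near a given $p_0$. Take Fermi coordinates of the analytic submanifold $\gamma_{p_0}$, with $S=\{\tW=0\}$. Along $Y_{p_0}$, the space $d\Phi(T\hU_{p_0})$ is $\ker dW$, and $d\Phi(\partial_r)$ is a nonzero multiple of $\partial_{\tW}$. So near $Y_{p_0}$ the set $\cU^*=\Phi^{-1}(S)$ is a hypersurface transverse to $\partial_r$. The map $\Phi$ identifies its fibers with graphs $W=\mathrm w(p,y)$ in $S$, where $\mathrm w$ is holomorphic. The restriction of $(\Phi,\nu)$ to $\cU^*$ is a null family with the same geodesics and the same $\gamma_p$. We mark its quantities with a star.

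Multiplying $\nu$ and $h$ on $\cU^*$ by the same nowhere zero function changes neither $v_h$ nor $h\Omega$. So we may assume $\nu(\partial_W)=1$, and then $\nu=\nul(dW-d_y\mathrm w)$. Replacing $\mathrm w$ by $\mathrm w+th$ in the graph and in this formula gives a null family with one more parameter $t$. It has real slices for small $t$ by Lemma~\ref{lem:slice}, and $\nu(\partial_t\Gamma)=h$. By the previous paragraph, $\bG_h^*$ is holomorphic.

Finally, for $(x,r)\in Y_p$, let $(x,\varrho)$ be the nearby point of $\cU^*$. Let $B_p$ be the chain swept out by the segments from $(x,0)$ to $(x,\varrho)$. The thin triangles with vertices $0,\varrho,r$ show that $C_p$ is homologous to $B_p+C_p^*$. Holomorphic forms of top degree on $\hU_p$ are closed, so
\[
\bG_h=\exp\Big(-ik\int_{B_p}\beta\Big)\Big(\bG_h^*-ik\,\bF^*\int_{B_p}h\,\Omega\Big).
\]
The boundary of $B_p$ lies in the hypersurfaces $\{r=0\}$ and $\cU^*$. Both integrals are therefore holomorphic by Lemma~\ref{lem:period}.
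\end{proof}

\section{A Rotating Kink}

We now construct the null family used in the proof. We start with a model in $\RR^3=\CC\times\RR$, and then insert a small copy of it into an arbitrary analytic submanifold.

\subsection{The Model}

For a variable $u$ and a parameter $\tau$, set
\[
a=1+\frac{i\tau}{u-i},\qquad
\xi=\tau\Big(1-\frac{i\tau}{u+i}\Big)^2,\qquad
\xi^*=\tau a^2,\qquad
z=u-\frac{2\tau u}{1+u^2}.
\]
For real $u$ and $\tau$ we have $\xi^*=\bar\xi$, and $K_\tau(u)=(\xi,z)$ is a curve in $\CC\times\RR$. The curve $K_0$ is the vertical axis. The curve $K_1$ touches this axis at $u=0$ while pointing straight down.

Primes denote derivatives in $u$. Let $\ell=(z'^2+\xi'\xi^{*\prime})^{1/2}$ be the speed, and define
\begin{equation}\label{eq:b}
b=\frac{a\,\xi'}{\ell+z'}=\frac{\ell-z'}{2\tau a'},\qquad
s=z+\tau ab,\qquad w=\xi+\tau b^2 .
\end{equation}
The two expressions for $b$ agree because $\xi^{*\prime}=2\tau aa'$. The ratio $b/a$ is the stereographic coordinate of the unit tangent. We add a subscript $\tau$ when needed. The only zero of $a_\tau$ is $u_\tau=i(1-\tau)$, and it crosses the real axis at $\tau=1$.

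\begin{lemma}\label{lem:model}
There are constants $0<\delta<\kappa<1/2$ with the following properties, where
\[
I=[-\delta,1+\delta],\qquad D=\{|\Im u|<\kappa\}\cup\{|u|>1/\kappa\}.
\]
\begin{enumerate}
\item[(i)] The curves $K_\tau$, $\tau\in I$, are uniformly bi-Lipschitz embeddings of $\RR$.
\item[(ii)] The functions $a,b,w,s-u$ are bounded and holomorphic for $u\in D\cup\{\infty\}$ and $\tau$ in a complex neighborhood of $I$. The functions $a$ and $b$ have no common zero, $b=O(u^{-2})$ at infinity, and
\begin{equation}\label{eq:leg}
aw'=2bs' .
\end{equation}
At $\tau=0$ we have $a=1$, $b=w=0$ and $s=u$.
\item[(iii)] The curve $s_{-\delta}(\RR)$ meets the imaginary axis in a single point, which lies above $0$. The curve $s_\delta(\RR)$ meets it in a single point, which lies below $0$.
\item[(iv)] If $|\tau-1|\leq\delta$, then $s_\tau'(u_\tau)=0$ and $s_\tau''(u_\tau)\neq0$. Moreover, $\sigma_0:=s_{1+\delta}(-i\delta)\neq0$.
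\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $0<\tau\le1$, the map $u\mapsto1-i\tau/(u+i)$ sends $\RR$ injectively into the circle with diameter $[1-\tau,1]$. Squaring is injective on this circle, so $\xi$ is injective. Also $\xi'\neq0$ except at $(u,\tau)=(0,1)$, where $z'=-1$. Hence $K_\tau$ is an injective immersion for $\tau\in[0,1]$. Since $K_\tau-(0,u)$ is analytic at infinity, these embeddings are uniformly bi-Lipschitz. This persists for $\tau$ slightly outside $[0,1]$.

(ii) On the compact set $(\RR\cup\{\infty\})\times[0,1]$ we have $\ell>0$. The first formula for $b$ is analytic where $\tau=0$ or $u=\infty$, since $\ell+z'=2$ there, and it gives $b=O(u^{-2})$. The second formula is analytic at the remaining points. On this set $a$ vanishes only at $(0,1)$, where $b=-i$. These properties extend to a complex neighborhood, which determines $\kappa$. Using both formulas for $b$,
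\[
aw'-2bs'=a\xi'-2bz'-2\tau a'b^2=b(\ell+z')-2bz'-b(\ell-z')=0 .
\]

(iii) For small real $\tau$, the function $\Re s_\tau$ is strictly increasing on $\RR$. The first formula for $b$ gives
\[
s_\tau(0)=-\frac{2i\,\tau^3(1-\tau)^3}{\ell(0)+z'(0)} .
\]

(iv) At $u_\tau$ we have $a=0$ and $b\neq0$, so $s'=0$ by \eqref{eq:leg}. For $\tau=1$ we have $z=-u+O(u^3)$ and $\ell-z'=2+O(u^2)$. Hence $ab=iu(u-i)(1+O(u^2))$ and $s=iu^2+O(u^3)$. So $s''_\tau(u_\tau)\neq0$ for $\tau$ near $1$. Finally, $\sigma_0=z_{1+\delta}(-i\delta)=i\delta(1+\delta)/(1-\delta)$.
\end{proof}

Give $\CC^3$ the coordinates $(W,\tW,Z)$ and the metric $dW\,d\tW+dZ^2$, so that $\RR^3=\{\tW=\overline W,\ Z\in\RR\}$. By \eqref{eq:leg}, the curves $(\lambda w,0,s)$, with the covectors
\[
a^2\,dW-2\lambda ab\,dZ-\lambda^2b^2\,d\tW,
\]
form a null family with parameters $(\lambda,\tau)$, wherever these covectors are nonzero. Writing the geodesic parameter as $r/2$, its map $\Phi$ is
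\begin{equation}\label{eq:flat}
\Phi^0(u,r)=\big(\lambda w-r\lambda^2b^2,\ ra^2,\ s-r\lambda ab\big).
\end{equation}
For $|\lambda|=1$, $\tau\in I$ and $t\in\RR$,
\begin{equation}\label{eq:flatslice}
\Phi^0(t,\tau/\lambda)=(\lambda\xi,\ \overline{\lambda\xi},\ z).
\end{equation}
This is the curve $K_\tau$ rotated about the vertical axis. The point of the construction is that the rotation parameter $\lambda$ enters the null family polynomially.

\subsection{Inserting the Kink into a Submanifold}

Fix an analytic $\gamma\in\cO$ with Fermi coordinates $(y,W,\tW)$. Fix also an analytic function $f\colon\gamma\to\RR$ such that $|df|=1$ on $f^{-1}(0)$. The kink will be placed along $f^{-1}(0)$. We can write
\begin{equation}\label{eq:q}
q:=\langle df,df\rangle=1+fq_1
\end{equation}
with $q_1$ analytic. We shrink $\gamma_\CC$ so that $f$ and $q_1$ are bounded and holomorphic on it.

For small $\eps>0$ and $p=(\lambda,\tau)$, define
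\begin{equation}\label{eq:family}
\begin{gathered}
\cU_p=\{(y,u)\in\gamma_\CC\times D:\ f(y)=\eps s_\tau(u)\},\\
\Gamma=(y,\ \eps\lambda w_\tau(u),\ 0),\qquad
\nu=\nul(a\,dW-2\lambda b\,df).
\end{gathered}
\end{equation}
We let $p$ range over a small neighborhood of the contractible set
\[
P_0=(\SS^1\times I)\ \cup\ (\{|\lambda|\le1\}\times\{0\}).
\]

This is a null family. The fibers are smooth, because $s'$ vanishes only for bounded $u$, where $f=O(\eps)$ and so $df\neq0$. On a fiber, $a\,dW-2\lambda b\,df$ pulls back to $\eps\lambda(aw'-2bs')\,du=0$. Finally, $\nu(\partial_W)=a^2$. Where $a=0$, the variable $u$ is bounded and $|\lambda|$ is close to $1$, so the coefficient of $\nu_S$ in \eqref{eq:nul} is $-2\lambda^2b^2+O(\eps)\neq0$. Thus $\nu$ is nowhere zero.

\begin{proposition}\label{prop:slices}
For every sufficiently small $\eps$, the family \eqref{eq:family} has a smooth family of real slices $Y_p$, with $\gamma_p\in\cO$, over a simply connected neighborhood $P$ of $P_0$. They have the following properties.
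\begin{enumerate}
\item[(i)] On $Y_p$ we have $\Im u=O(\eps)$, uniformly for $p\in P_0$.
\item[(ii)] If $\lambda=0$, then $\gamma_p=\gamma$, $\nu=a^2dW$, and
\[
Y_p=\{y\in\gamma,\ u=s_\tau^{-1}(f(y)/\eps),\ r=0\}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: comparison with the model.} Write the geodesic parameter as $\eps r/2$, with $|r|<3$. The formulas for $\Gamma$, $\nu$ and $\Phi$ make sense for all $(y,u)\in\gamma_\CC\times D$, without the equation $f(y)=\eps s$. In this step, $O(\eps)$ denotes a function of $(y,u,r,\lambda,\tau)$ that is holomorphic on a domain independent of $\eps$ and bounded by a constant times $\eps$. By Cauchy's estimates, its derivatives are also $O(\eps)$ on a slightly smaller domain.

The point $\Gamma$ lies within $O(\eps)$ of $\gamma_\CC$. Hence
\[
\tfrac12\nu^\sharp=a^2\partial_{\tW}-\lambda ab\,\nabla f-\lambda^2b^2q\,\partial_W+O(\eps).
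\]
So $\Phi$ has Fermi coordinates $(\hat y,\eps W,\eps\tW)$, where $\hat y=y+O(\eps)$ and
\[
W=\lambda w-r\lambda^2b^2q+O(\eps),\qquad
\tW=ra^2+O(\eps),\qquad
f(\hat y)=f(y)-\eps r\lambda abq+O(\eps^2).
\]
All these error terms vanish at $r=0$. Since $bs$ is bounded, \eqref{eq:q} gives
\[
bq=b+bq_1\,(f(y)-\eps s)+O(\eps).
\]
Therefore
\[
f(\hat y)=(f(y)-\eps s)(1-\eps r\lambda abq_1)+\eps Z,\qquad Z=s-r\lambda ab+O(\eps).
\]
Thus the equation $f(y)=\eps s$ is equivalent to $f(\hat y)=\eps Z$. We also drop from $W$ the multiple of $f(y)-\eps s$, which changes nothing on $\hU$.

Now use $\hat y$ in place of $y$ as a coordinate. We obtain
\begin{equation}\label{eq:compare}
\hU_p=\{f(\hat y)=\eps Z\},\qquad \Phi=(\hat y,\eps W,\eps\tW),\qquad (W,\tW,Z)=\Phi^0(u,r)+O(\eps),
\end{equation}
where the last expression is defined for all $(\hat y,u,r)$ and its error term vanishes at $r=0$.

\emph{Step 2: the slices for $|\lambda|=1$.} Let $\tau\in I$. The transversality argument in Lemma~\ref{lem:slice} is pointwise. By \eqref{eq:flatslice}, it shows that $\Phi^0$ is transverse to $\RR^3$ along the line $\{(t,\tau/\lambda):t\in\RR\}$. The transversality is uniform, because $d\Phi^0$ tends to the differential of $(u,r)\mapsto(0,r,u)$ as $t\to\pm\infty$.

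For $\hat y\in\gamma$ and $t=\Re u\in\RR$, consider the three real equations $(W,\tW,Z)\in\RR^3$ in the unknowns $\Im u$ and $r$. By the implicit function theorem they have a unique solution near $(0,\tau/\lambda)$. It depends smoothly on all the variables and satisfies
\[
(u,r)=(t,\tau/\lambda)+O(\eps),\qquad (W,Z)=(\lambda\xi(t),z(t))+O(\eps),
\]
where the first derivatives of the errors in $(\hat y,t)$ are also $O(\eps)$. Define
\[
Y_p=\{(\hat y,t)\in\gamma\times\RR:\ f(\hat y)=\eps Z(\hat y,t)\}\subset\hU_p .
\]
This set is compact. Its defining equation is regular: for large $|t|$ we have $\partial_tZ\ge1/2$, and for bounded $t$ we have $|df|=1+O(\eps)$ while $d_{\hat y}Z=O(\eps)$. So the $Y_p$ form a smooth family of closed $(m-2)$-manifolds.

By Lemma~\ref{lem:model}(i), the map $(\hat y,t)\mapsto(\hat y,W,Z)$ is an embedding of $\gamma\times\RR$. On $Y_p$, the coordinate $Z=f(\hat y)/\eps$ is a function of $\hat y$. Hence $\Phi=(\hat y,\eps W,\eps\overline W)$ embeds $Y_p$ in $M$, and $Y_p$ is a real slice.

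\emph{Step 3: filling in the disc.} At $\tau=0$ the solution in Step 2 is exactly $(u,r)=(t,0)$. So $Y_p=\{y\in\gamma,\ u=f(y)/\eps,\ r=0\}$ and $\gamma_p=\gamma$. For $\tau=0$ the family \eqref{eq:family} does not depend on $\lambda$, and we use this same slice for all $|\lambda|\leq1$. We now have slices over $P_0$, satisfying (i). By Lemma~\ref{lem:slice} they extend to a simply connected neighborhood $P$. Since $P$ is connected, every $\gamma_p$ lies in $\cO$.

If $\lambda=0$, then $\tau$ is small, $\Gamma=(y,0,0)$ and $\nu=a^2dW$. The function $s_\tau$ is close to the identity and is invertible near $\RR$. The set in (ii) is then a real slice close to the one at $\tau=0$, so it equals $Y_p$ by uniqueness.
\end{proof}

\section{Vanishing of Holomorphic Sections}

Let $\Psi$ be a holomorphic section of $L$, and let $\gamma$ and $f$ be as in the previous section. Trivialize the fiber $L_\gamma$ and define
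\[
G(\varphi)=\nabla_v\Psi|_\gamma,\qquad\text{where } v\in T_\gamma\cO,\quad dW(v)=\varphi\in C^\infty(\gamma;\CC).
\]
This functional is continuous. It is complex linear because $\Psi$ is holomorphic. So $G$ is a distribution on $\gamma$, and our goal is to show that it vanishes.

Embed $\gamma$ analytically in a Euclidean space, and shrink $\gamma_\CC$ so that the coordinate functions extend to it. For a polynomial $\phi$ in these coordinates, let
\[
g=f_*(\phi\,G).
\]
This is a compactly supported distribution on $\RR$. We show first that $g$ is analytic near $0$, and then that it vanishes there.

\subsection{The Mean Value Formula}

Apply Section~\ref{sec:null} to the family of Proposition~\ref{prop:slices}, choosing the frame \eqref{eq:frame} to agree with the trivialization of $L_\gamma$ at $\tau=0$. Put
\[
A_h(\tau)=\frac1{2\pi}\int_0^{2\pi}\bG_h(e^{i\theta},\tau)\,d\theta .
\]
By Proposition~\ref{prop:holo}, $A_h$ is holomorphic near $\tau_0\in I$ whenever $h$ is holomorphic near $Y^0_{(\lambda,\tau_0)}$ for all $|\lambda|=1$. It is jointly holomorphic in any additional holomorphic parameter of $h$.

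\begin{lemma}\label{lem:mean}
Suppose that $h$ is holomorphic near $Y_p^0$ for all $p\in P_0$. Then $A_h$ is holomorphic near $I$, and for $\tau$ near $0$,
\[
A_h(\tau)=G(h/a^2),
\]
where $h/a^2$ is evaluated at $\lambda=0$, $y\in\gamma$ and $u=s_\tau^{-1}(f(y)/\eps)$.
\end{lemma}

\begin{proof}
For $\tau$ near $0$, the function $\bG_h(\cdot,\tau)$ is holomorphic near the closed unit disc. So $A_h(\tau)=\bG_h(0,\tau)$. By Proposition~\ref{prop:slices}(ii), at $\lambda=0$ the chain $C_p$ is degenerate, $E=1$, and $dW(v_h)=h/a^2$. The frame is constant there, because $\gamma_p=\gamma$.
\end{proof}

\subsection{Analyticity of the Derivative}

\begin{lemma}\label{lem:lewy}
There is a constant $c>0$, independent of $\phi$, such that $g$ agrees on $(-2c,2c)$ with a holomorphic function on the disc $\{|\sigma|<2c\}$.
\end{lemma}

\begin{proof}
Consider the Cauchy transform
\[
H(\sigma)=G\Big(\frac{\phi}{f-\sigma}\Big),\qquad\sigma\in\CC\setminus\RR .
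\]
Since $2\pi i\,g=H(\cdot+i0)-H(\cdot-i0)$, it suffices to continue $H$ across $0$ from each half-plane.

Take $h=\phi(y)\,a(u)^2/(f(y)-\sigma)$ and write $A(\tau,\sigma)$ for $A_h(\tau)$. On $Y_p^0$, for $p\in P_0$, the function $f/\eps=s_\tau(u)$ takes values within $O(\eps)$ of the curve $s_\tau(\RR)$. These curves lie in a fixed horizontal strip. So Lemma~\ref{lem:mean} applies when $|\Im\sigma|$ is large, and gives $A(\tau,\sigma)=H(\sigma)$ for $\tau$ near $0$. By the identity theorem, this holds for all $\tau\in I$.

Now put $\tau=-\delta$. By Lemma~\ref{lem:model}(iii), the curve $s_{-\delta}(\RR)$ has positive distance from the half-line $\{-it:t\geq0\}$. Fix $\eps$ small enough. Then, for all $|\lambda|=1$, the values of $f$ on $Y^0_{(\lambda,-\delta)}$ avoid the $2c$-neighborhood of this half-line, for some $c>0$ that does not depend on $\phi$. The function $A(-\delta,\cdot)$ is holomorphic on that neighborhood, and equals $H$ far below the real axis. It therefore continues $H$ from the lower half-plane to the disc $\{|\sigma|<2c\}$. The same argument with $\tau=\delta$ continues $H$ from the upper half-plane.
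\end{proof}

\subsection{The Residue at the Turning Point}

\begin{lemma}\label{lem:residue}
The distribution $g$ vanishes on $(-2c,2c)$.
\end{lemma}

\begin{proof}
We now use the family with a much smaller $\eps$, and take
\[
h=\frac{\phi(y)}{u+i\delta}.
\]
By Proposition~\ref{prop:slices}(i), Lemma~\ref{lem:mean} applies. Thus $A_h$ is holomorphic near $I$, and for $\tau$ near $0$,
\[
A_h(\tau)=g(\chi_\tau),\qquad\text{where}\quad
\chi_\tau\big(\eps s_\tau(u)\big)=\frac1{(u+i\delta)\,a_\tau(u)^2}.
\]

We first separate the part of $g(\chi_\tau)$ that comes from outside the kink. Choose $R$ so large that, for all $\tau$ near $I$, we have $|s_\tau(u)-u|<R/4$ on $D$, and the inverse of $s_\tau$ near infinity is holomorphic on $\{|\cdot|>R/2\}$ with values in $\{|u|>2\}$. Then $\chi_\tau(\sigma)$ is holomorphic in $(\sigma,\tau)$ for $|\sigma|>\eps R/2$ and all $\tau$ near $I$. Assume that $2\eps R<c$.

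By Lemma~\ref{lem:lewy}, $g$ is the sum of its restriction to $[-c,c]$ and a distribution $g_{\rm out}$ supported in $\{|\sigma|\geq c\}$. For $\tau$ near $0$, deform $[-c,c]$ into the curve $\eps s_\tau([-R,R])$ together with two segments. Cauchy's theorem gives
\[
A_h(\tau)=\eps\,Q(\tau)+T(\tau),
\]
where
\begin{align}
Q(\tau)&=\int_{-R}^R g\big(\eps s_\tau(u)\big)\,\frac{s_\tau'(u)}{(u+i\delta)\,a_\tau(u)^2}\,du,\label{eq:Q}\\
T(\tau)&=g_{\rm out}(\chi_\tau)+\int_{-c}^{\eps s_\tau(-R)}g\chi_\tau\,d\sigma+\int_{\eps s_\tau(R)}^{c}g\chi_\tau\,d\sigma .\notag
\end{align}
The function $T$ is holomorphic near all of $I$. Hence $Q$ continues from $\tau=0$ to a function $\widetilde Q$ that is holomorphic near $I$.

We now compute this continuation directly. Recall that $a_\tau=(u-u_\tau)/(u-i)$ with $u_\tau=i(1-\tau)$. The integral \eqref{eq:Q} is analytic on $[0,1)$, so it equals $\widetilde Q$ there. At $\tau=1$ the point $u_\tau$ crosses the contour from above. By Lemma~\ref{lem:model}(iv), it is at most a simple pole of the integrand. Pushing the contour slightly down near $u=0$ continues the integral past $\tau=1$, and the residue theorem gives
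\begin{equation}\label{eq:res}
\widetilde Q(\tau)=Q(\tau)+2\pi i\;g\big(\eps s_\tau(u_\tau)\big)\,\frac{s_\tau''(u_\tau)\,(u_\tau-i)^2}{u_\tau+i\delta}
\end{equation}
for $\tau$ slightly larger than $1$. Here $Q(\tau)$ is again the integral \eqref{eq:Q} over the real segment. Both sides are analytic on $(1,1+\delta)$, so \eqref{eq:res} holds on this whole interval.

Let $\tau\to1+\delta$. Both $\widetilde Q(\tau)$ and $Q(\tau)$ stay bounded, while $u_\tau+i\delta\to0$. The factor $s_\tau''(u_\tau)(u_\tau-i)^2$ has a nonzero limit. Therefore
\[
g(\eps\sigma_0)=0 .
\]
This holds for every sufficiently small $\eps$, and $\sigma_0\neq0$. The zeros of the holomorphic function $g$ accumulate at $0$, so $g$ vanishes on the disc.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\gamma\in\cO$ be analytic and let $y_0\in\gamma$. Embed $\gamma$ analytically in a Euclidean space. By Sard's theorem, a generic affine function vanishing at $y_0$ restricts to a function $f_0$ on $\gamma$ with $0$ as a regular value. Then
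\[
f=\frac{f_0}{\sqrt{|df_0|^2+f_0^2}}
\]
is analytic, vanishes at $y_0$, and has $|df|=1$ on its zero set.

By Lemma~\ref{lem:residue}, $G(\phi\cdot(\chi\circ f))=0$ for every polynomial $\phi$ and every $\chi\in C_c^\infty(-2c,2c)$. Polynomials are dense in $C^\infty(\gamma)$, so $G$ vanishes on the neighborhood $\{|f|<2c\}$ of $y_0$. As $y_0$ was arbitrary, $\nabla\Psi=0$ at $\gamma$. Analytic submanifolds are dense in $\cO$, so $\nabla\Psi=0$ everywhere by continuity.
\end{proof}

\subsection{Interpretation of the Obstruction}

The residue in \eqref{eq:res} appears when the tangent of the kink passes through the downward direction. For knots in $\RR^3$, forbidding that one direction removes the obstruction.

Let $\cO'\subset\cO$ be the open dense set of knots in $\RR^3=\CC\times\RR$ whose unit tangent is never $-\partial_Z$. Let $L$ be the trivial bundle with connection $d-ik\eta$. Different primitives $\beta$ of $\mu$ give gauge equivalent connections, and we take $\beta=-\frac i2\tW\,dW\wedge dZ$.

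\begin{proposition}\label{prop:sharp}
For every $k$, the space of holomorphic sections of $L$ over $\cO'$ is infinite-dimensional.
\end{proposition}

\begin{proof}
Let $\gamma=(W,Z)\in\cO'$ have speed $\ell$, and put $\zeta=W'/(\ell+Z')$. The null conormal
\[
\nu=dW-2\zeta\,dZ-\zeta^2d\tW
\]
is complex linear on $N\gamma$. The null line through a point of $\gamma$ in the direction $\nu^\sharp$ meets the plane $\{\tW=0\}$ at $(w,0,s)$, where
\[
w=W+\overline W\zeta^2,\qquad s=Z+\overline W\zeta .
\]
By \eqref{eq:gauss}, $dw=2\zeta\,ds$ along the knot, and $\dot w-2\zeta\dot s=\nu(\dot\gamma)$ for any variation. So the function $F(\gamma)=\oint w\,ds$ has derivative
\[
dF(\dot\gamma)=\oint(\dot w\,ds-\dot s\,dw)=\oint\nu(\dot\gamma)\,ds ,
\]
which is complex linear in $\dot\gamma$. If $dF$ vanishes at $\gamma$, then $s$ and $w$ are constant, so $\gamma$ lies on a complex null cone and is a round circle. Thus $F$ is holomorphic and not locally constant.

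Let $C$ be the surface formed by the null segments from $(w,0,s)$ to $\gamma$, and put $\Psi=\exp(ik\int_C\beta)$. The form $\beta$ vanishes on $\{\tW=0\}$. The computation leading to \eqref{eq:dF} therefore gives
\[
\nabla_{\dot\gamma}\Psi=ik\,\Psi\int_C\nu(\dot\gamma)\,\Omega .
\]
This is complex linear in $\dot\gamma$, so $\Psi$ is a nowhere vanishing holomorphic section. The sections $F^n\Psi$, $n\geq0$, are holomorphic and linearly independent.
\end{proof}

Every knot misses some direction, so after a rotation this gives holomorphic functions and sections near every point of the space of knots in $\RR^3$. They are defined as long as the tangent avoids the chosen direction. Theorem~\ref{thm:main} says that no choice of local solutions, other than a parallel one, survives once the filament is allowed to point in every direction.

\begin{thebibliography}{LeB93}

\bibitem[Bry]{Bry} J.-L. Brylinski, \emph{Loop Spaces, Characteristic Classes and Geometric Quantization}, Progress in Mathematics 107, Birkh\"auser, 1993.

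\bibitem[CI]{CI} A. Chern and S. Ishida, \emph{Implicit representations of codimension-2 submanifolds and their prequantum structure}, arXiv:2507.11727.

\bibitem[DR]{DR} R. D\'eev and V. Rogov, \emph{Holomorphic families of knots}, arXiv:2606.14429.

\bibitem[GMS]{GMS} G. A. Goldin, R. Menikoff and D. H. Sharp, \emph{Quantum vortex configurations in three dimensions}, Phys. Rev. Lett. 67 (1991), 3499--3502.

\bibitem[Gra]{Gra} H. Grauert, \emph{On Levi's problem and the imbedding of real-analytic manifolds}, Ann. of Math. 68 (1958), 460--472.

\bibitem[HV]{HV} S. Haller and C. Vizman, \emph{Non-linear Grassmannians as coadjoint orbits}, Math. Ann. 329 (2004), 771--785.

\bibitem[KM]{KM} B. Khesin and K. Modin, \emph{Madelung hydrodynamics and Poisson geometry of wave functions}, arXiv:2607.01024.

\bibitem[LeB83]{LeB83} C. LeBrun, \emph{Spaces of complex null geodesics in complex-Riemannian geometry}, Trans. Amer. Math. Soc. 278 (1983), 209--231.

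\bibitem[LeB84]{LeB84} C. LeBrun, \emph{Twistor CR manifolds and three-dimensional conformal geometry}, Trans. Amer. Math. Soc. 284 (1984), 601--616.

\bibitem[LeB93]{LeB93} C. LeBrun, \emph{A K\"ahler structure on the space of string worldsheets}, Classical Quantum Gravity 10 (1993), L141--L147.

\bibitem[Lem93]{Lem93} L. Lempert, \emph{Loop spaces as complex manifolds}, J. Differential Geom. 38 (1993), 519--543.

\bibitem[Lem04]{Lem04} L. Lempert, \emph{Holomorphic functions on (generalised) loop spaces}, Math. Proc. R. Ir. Acad. 104A (2004), 35--46.

\bibitem[LS]{LS} L. Lempert and E. Szab\'o, \emph{Rationally connected varieties and loop spaces}, arXiv:math/0507449.

\bibitem[Lew]{Lew} H. Lewy, \emph{On the local character of the solutions of an atypical linear differential equation in three variables and a related theorem for regular functions of two complex variables}, Ann. of Math. 64 (1956), 514--522.

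\bibitem[MW]{MW} J. Marsden and A. Weinstein, \emph{Coadjoint orbits, vortices, and Clebsch variables for incompressible fluids}, Phys. D 7 (1983), 305--323.

\bibitem[Sae]{Sae} C. Saemann, \emph{Lectures on higher structures in M-theory}, arXiv:1609.09815.

\bibitem[SS]{SS} C. Saemann and R. J. Szabo, \emph{Groupoids, loop spaces and quantization of 2-plectic manifolds}, arXiv:1211.0395.

\bibitem[Zha]{Zha} N. Zhang, \emph{Holomorphic line bundles on the loop space of the Riemann sphere}, J. Differential Geom. 65 (2003), 1--17.

\end{thebibliography}
\end{document}
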